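\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Parallel twistor-free torsion]{An elementary classification of metric connections with parallel twistor-free torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moroianu and Pilca classified the complete simply connected Riemannian manifolds with a metric connection whose torsion is parallel and is the sum of a non-zero vectorial part and a totally skew-symmetric part. We give a short proof of their theorem, which needs no classification of holonomy groups, of symmetric spaces or of Lie algebras. The curvature is determined directly from the first Bianchi identity.
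\end{abstract}

\maketitle

\section{Introduction}

A geometric structure on a Riemannian manifold is often preserved by a metric connection other than the Levi-Civita connection, and in many examples the torsion of this connection is parallel. Totally skew-symmetric parallel torsion was studied by Cleyton and Swann \cite{cs} when the holonomy is irreducible, and by Cleyton, Moroianu and Semmelmann \cite{cms} in general. For torsion of vectorial type we refer to Agricola and Kraus \cite{ak}.

Moroianu and Pilca \cite{mp} considered parallel torsion having both of these components and no other, which they call twistor-free, and obtained a full classification in the complete simply connected case. Their proof has two stages. They first compute the differentials of several auxiliary forms, and deduce that the manifold is a warped product of $\mR$ with a manifold $N$ whose tangent spaces carry a parallel Lie bracket. They then split $N$ along the simple ideals and identify the factors. This requires a further de Rham decomposition of each factor, a case analysis when a flat part is present, a separate theorem on symmetric spaces, and Berger's list of holonomy groups.

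Other approaches to the second stage are known. Agricola, Ferreira and Friedrich \cite[Thm.~4.1]{aff} had treated irreducible $N$ of dimension at least $5$, by combining the skew-torsion holonomy theorem \cite{or} with Berger's theorem. Torsion-free structures modelled on a compact simple Lie algebra were also described by L\^e \cite[Thm.~4.13]{le}. More recently, Moroianu and Schwahn \cite[Thms.~A and B]{ms} derived the list of factors from their classification of geometries with parallel skew-symmetric torsion whose stabilizer acts irreducibly. The Lorentzian version of the problem is due to Ernst and Galaev \cite{eg}, who rely on \cite{mp} for the Riemannian factors.

In this note we prove the theorem of Moroianu and Pilca using only the textbook facts listed in Section~\ref{secprel}. We keep their two stages and replace the main argument in each.

In the first stage (Theorem~\ref{thred}) we observe that the flow of the vectorial component $\xi$ dilates $\xi^\perp$. An invariant $2$-form on $\xi^\perp$ of constant length must therefore vanish, and this produces the warped product. Both conditions on $N$ are then read off from one equation, in which they occur with different powers of the warping function.

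In the second stage (Theorem~\ref{thsimple}), the curvature of a simple factor has the form $R(X,Y)=\mathrm{ad}(S[X,Y])$ for a symmetric endomorphism $S$. In dimension greater than $3$, the Bianchi identity forces $S$ to preserve every maximal abelian subalgebra, and hence to be scalar (Lemma~\ref{lemcurv}). The flat, compact and non-compact models correspond to the three possible signs of this scalar. The classification is stated in Theorem~\ref{thmain}.

Several ingredients are not new. The splitting along simple ideals appears in \cite{aff}, \cite{mp} and \cite{ms}. The use of inner derivations, and the factorization of the curvature through a symmetric endomorphism, can be found in \cite[\S2 and \S4]{aff}. The statement of Lemma~\ref{lemcurv} is a known consequence of the theory of Berger and Simons (see \cite{simons} and \cite{cs}); our contribution is its direct proof. The last step of that proof is an easy case of the description of commuting linear maps on Lie algebras \cite{bz}.

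\section{Preliminaries}\label{secprel}

All manifolds are connected. On a Riemannian manifold $(M,g)$ with Levi-Civita connection $\nabla^g$, we associate skew-symmetric endomorphisms to vectors $X,Y$ and to a $3$-form $\tau$ by
\[(X\wedge Y)Z:=g(X,Z)Y-g(Y,Z)X,\qquad g(\tau_XY,Z):=\tau(X,Y,Z).\]
A skew-symmetric endomorphism $A$ acts on $\tau$ by
\[(A_*\tau)(X,Y,Z):=-\tau(AX,Y,Z)-\tau(X,AY,Z)-\tau(X,Y,AZ).\]
Thus $A_*\tau=0$ exactly when $A$ is a derivation of the bracket $[X,Y]:=\tau_XY$. We say that $\tau$ is \emph{of Lie type} if $(\tau_X)_*\tau=0$ for all $X$. This is the Jacobi identity, so it means that each tangent space is a Lie algebra, on which $g$ is an invariant scalar product. Brackets of tangent vectors always refer to this structure.

Suppose that $\dim M\ge2$. Given a vector field $\xi$ with dual $1$-form $\eta$ and a $3$-form $\nu$, we consider the metric connection
\begin{equation}\label{conn}
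\nabla_X:=\nabla^g_X+X\wedge\xi+\nu_X.
\end{equation}
Its torsion is $T(X,Y)=\eta(X)Y-\eta(Y)X+2\nu_XY$. It is called \emph{twistor-free} in \cite{mp} when $\xi$ and $\nu$ are non-zero; we allow $\nu=0$ as well. The trace of $T(X,\cdot)$ is $(\dim M-1)\eta(X)$, so $\nabla T=0$ is equivalent to $\nabla\xi=0$ and $\nabla\nu=0$. For every constant $a>0$, the homothety
\begin{equation}\label{scale}
(g,\xi,\nu)\longmapsto(a^2g,\,a^{-2}\xi,\,a^2\nu)
\end{equation}
leaves $\nabla$ unchanged and divides the length of $\xi$ by $a$.

We will use three classical theorems of Riemannian geometry (see \cite[Ch.~IV, \S6 and Ch.~VI, \S7]{kn} and \cite[Ch.~1]{besse}).

\begin{itemize}[leftmargin=2em]
\item (de Rham) If the tangent bundle of a complete simply connected manifold is an orthogonal sum of parallel distributions, then the manifold is the Riemannian product of their leaves through a point.
\item (Schur) If $\mathrm{Ric}=fg$ in dimension at least $3$, then the function $f$ is constant.
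\item (Cartan) Let $N$ and $N'$ be complete and simply connected, with parallel curvature tensors. A linear isometry $\T_xN\to\T_{x'}N'$ which identifies the curvature tensors is the differential of an isometry $N\to N'$.
\end{itemize}

We also need the basic structure theory of compact Lie algebras (see \cite[Ch.~I, II and IV]{knapp}). A Lie algebra with an invariant scalar product $\la\cdot,\cdot\ra$ is the orthogonal sum of its center and of its simple ideals, which are compact and finite in number. If $\h$ is compact and simple, then its derivations are inner and its Killing form $B$ is a negative multiple of $\la\cdot,\cdot\ra$.

Finally, let $\ft$ be a maximal abelian subalgebra of such an $\h$. The roots, viewed as vectors, form a reduced irreducible root system $\Delta\subset\ft$. In particular $\Delta$ spans $\ft$, it is stable under the reflection along any root, the only roots proportional to $\alpha\in\Delta$ are $\pm\alpha$, and $\Delta$ is not a union of two non-empty mutually orthogonal subsets. The space $\ft^\perp$ is an orthogonal sum of planes $P_\alpha=P_{-\alpha}$, one for each pair $\pm\alpha$ of roots, and $P_\alpha$ has an orthonormal basis $X_\alpha,Y_\alpha$ such that for all $Z\in\ft$
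\begin{equation}\label{roots}
[Z,X_\alpha]=\la\alpha,Z\ra Y_\alpha,\qquad [Z,Y_\alpha]=-\la\alpha,Z\ra X_\alpha,\qquad [X_\alpha,Y_\alpha]=\alpha.
\end{equation}

\section{Parallel twistor-free torsion and warped products}

Throughout this section $(M,g)$ is complete and simply connected, $\xi$ is not identically zero, and $\nabla$ is given by \eqref{conn}. We put $h:=g-\eta\otimes\eta$.

\begin{lemma}\label{lemflow}
Assume that $\nabla\xi=0$, $\nabla\nu=0$ and $|\xi|=1$. Then $\di\eta=0$ and $\xi\lrcorner\nu=0$. The flow $\varphi_t$ of $\xi$ is defined for all $t$ and satisfies
\begin{equation}\label{flow}
\varphi_t^*\eta=\eta,\qquad\varphi_t^*h=e^{2t}h.
\end{equation}
\end{lemma}

\begin{proof}
The flow is global because $\xi$ is bounded and $g$ is complete. By \eqref{conn}, the equation $\nabla\xi=0$ reads
\[g(\nabla^g_X\xi,Y)=h(X,Y)+\nu(\xi,X,Y).\]
Its symmetric and skew-symmetric parts are $\mathcal{L}_\xi g=2h$ and $\di\eta=2\,\xi\lrcorner\nu$. Hence $\mathcal{L}_\xi\eta=\xi\lrcorner\di\eta=0$ and $\mathcal{L}_\xi h=2h$, which gives \eqref{flow}.

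Thus $\varphi_t$ preserves $\xi^\perp$ and multiplies lengths in $\xi^\perp$ by $e^t$. Since it also preserves $\di\eta$, and $\xi\lrcorner\di\eta=0$, we get $|\di\eta|\circ\varphi_t=e^{-2t}|\di\eta|$. But $\di\eta=2\,\xi\lrcorner\nu$ is $\nabla$-parallel, so its length is constant. It therefore vanishes.
\end{proof}

\begin{theorem}\label{thred}
The torsion of $\nabla$ is $\nabla$-parallel if and only if, up to a homothety \eqref{scale} and an isometry,
\begin{equation}\label{warped}
M=N\times\mR,\qquad g=e^{2t}g_N+\di t^2,\qquad \xi=\partial_t,\qquad\nu=e^{3t}\tau,
\end{equation}
where $(N,g_N)$ is complete and simply connected and $\tau$ is a $\nabla^{g_N}$-parallel $3$-form of Lie type on $N$.
\end{theorem}

\begin{proof}
Suppose that the torsion is parallel, and rescale so that $|\xi|=1$. By Lemma~\ref{lemflow} we have $\eta=\di f$ for some function $f$, and $f\circ\varphi_t=f+t$. Let $g_N$ be the metric induced on the hypersurface $N:=f^{-1}(0)$. The map $(x,t)\mapsto\varphi_t(x)$ is a diffeomorphism $N\times\mR\to M$, with inverse $p\mapsto(\varphi_{-f(p)}(p),f(p))$. So $N$ is connected and simply connected, and it is complete because it is closed in $M$. By \eqref{flow} and $\xi\lrcorner\nu=0$, this diffeomorphism brings $(g,\xi,\nu)$ to the form \eqref{warped}, except that $\tau$ is a family of $3$-forms on $N$ which may depend on $t$.

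To obtain both implications, it now suffices to decide when data of this more general form have parallel torsion. For vector fields $X,Y$ on $N$, lifted to $M$, the Levi-Civita connection of the warped product is
\[\nabla^g_XY=\nabla^{g_N}_XY-g(X,Y)\xi,\qquad\nabla^g_X\xi=\nabla^g_\xi X=X,\qquad\nabla^g_\xi\xi=0.\]
Moreover $\nu_\xi=0$ and $\nu_XY=e^t\tau_XY$, where $\tau_X$ is defined using $g_N$. So \eqref{conn} becomes
\[\nabla\xi=0,\qquad\nabla_\xi Y=Y,\qquad\nabla_XY=\nabla^{g_N}_XY+e^t\tau_XY,\]
and consequently
\[\nabla_\xi\nu=e^{3t}\,\partial_t\tau,\qquad\nabla_X\nu=e^{3t}\big(\nabla^{g_N}_X\tau+e^t(\tau_X)_*\tau\big).\]
The first expression vanishes if and only if $\tau$ is independent of $t$. In that case the second one vanishes for all $t$ if and only if $\nabla^{g_N}_X\tau=0$ and $(\tau_X)_*\tau=0$.
\end{proof}

\section{Examples on symmetric spaces}

Let $\h$ be a compact simple Lie algebra with an invariant scalar product, and let $H$ be the corresponding simply connected group. The \emph{canonical $3$-form} of $\h$ is $B([X,Y],Z)$. It is a non-zero multiple of the form $\sigma(X,Y,Z):=\la[X,Y],Z\ra$, which is $H$-invariant and of Lie type.

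\begin{example}\label{exsym}
Consider the following simply connected symmetric spaces $G/H$. For each of them we give an $H$-equivariant isomorphism $\psi$ from $\h$ onto the summand $\m$ of the symmetric decomposition $\mathfrak{g}=\h\oplus\m$:
\begin{itemize}[leftmargin=2em]
\item the space $(H\times H)/H$ of type II, with $\psi(X)=(X,-X)$ and $\varepsilon=1$;
\item the space $H^{\mathbb{C}}/H$ of type IV, with $\psi(X)=iX$ and $\varepsilon=-1$;
\item the flat space $\h=(H\ltimes\h)/H$, with $\psi(X)=(0,X)$ and $\varepsilon=0$.
\end{itemize}
In all three cases $[\psi(X),\psi(Y)]=\varepsilon[X,Y]\in\h$. The $H$-invariant tensors on $\m$ extend to parallel tensors on $G/H$. We call the extension of the canonical $3$-form, transported by $\psi$, the \emph{canonical $3$-form} of $G/H$; this is the form of \cite[Ex.~4.2]{mp}.

For $s>0$, identify $\h$ with the tangent space $\m$ at the origin by means of $s\psi$. Then $\la\cdot,\cdot\ra$ extends to an invariant metric, and $\sigma$ extends to a parallel $3$-form of Lie type, which is a constant multiple of the canonical one. The curvature of a symmetric space is $-[[U,V],W]$ for $U,V,W\in\m$ (see \cite[Ch.~XI, \S3]{kn}). In terms of the bracket of $\h$ it is therefore
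\begin{equation}\label{model}
R(X,Y)Z=c\,[[X,Y],Z],\qquad c=-\varepsilon s^2.
\end{equation}
Every real number $c$ occurs, and we denote the corresponding space by $N_c(\h)$.
\end{example}

\section{The classification}

It remains to describe the triples $(N,g,\tau)$ in which $(N,g)$ is complete and simply connected and $\tau$ is a $\nabla^g$-parallel $3$-form of Lie type. Parallel transport is then an isomorphism between the tangent Lie algebras.

\begin{lemma}\label{lemsplit}
Such a triple is a Riemannian product of triples $(N_i,g_i,\tau_i)$ of the same kind, with $\tau=\sum_i\tau_i$, where for each $i$ either $\tau_i=0$ or the tangent Lie algebras of $N_i$ are simple.
\end{lemma}

\begin{proof}
The holonomy group at $x$ acts on $\T_xN$ by automorphisms, so it preserves the center and permutes the finitely many simple ideals. As $N$ is simply connected, this group is connected, and so it preserves each of them. The center and the simple ideals thus extend to parallel distributions $D_i$, and the de Rham theorem gives a product $N=\prod_iN_i$. At every point the $D_i$ are orthogonal commuting ideals, so $\tau=\sum_i\tau_i$ with $\tau_i\in\Lambda^3D_i$. Each $\tau_i$ is parallel, and is therefore the pull-back of a parallel form on $N_i$.
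\end{proof}

\begin{theorem}\label{thsimple}
Assume that the Lie algebra $\h:=\T_xN$ is simple.
\begin{enumerate}
\item If $\dim N=3$, then $N$ is orientable and $\tau$ is a constant multiple of the volume form.
\item If $\dim N>3$, then $N$ is isometric to some $N_c(\h)$, and $\tau$ is a constant multiple of the canonical $3$-form.
\end{enumerate}
\end{theorem}

\begin{proof}
In the first case $\tau$ is a non-zero parallel form of top degree, and the claim is clear.

Let $\dim N>3$. Since $\tau$ is parallel, $R(X,Y)_*\tau=0$, so the curvature endomorphisms are derivations of the tangent Lie algebras. Lemma~\ref{lemcurv} in the Appendix shows that $R(X,Y)Z=c\,[[X,Y],Z]$ for some function $c$ on $N$. Taking the trace in $X$ gives $\mathrm{Ric}=cB$, where $B$ is the field of Killing forms. As $B$ is parallel, it is a constant negative multiple of $g$. By Schur's theorem $c$ is constant, and so $R$ is parallel.

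By \eqref{model} and Cartan's theorem, the identity of $\h$ is the differential at $x$ of an isometry $N\to N_c(\h)$. This isometry identifies $\tau$ with the extension of $\sigma$, because both forms are parallel and they agree at $x$.
\end{proof}

We can now assemble the proof of \cite[Thm.~5.3]{mp}.

\begin{theorem}[Moroianu--Pilca]\label{thmain}
Let $(M,g)$ be a complete simply connected Riemannian manifold of dimension at least $2$, with a vector field $\xi\not\equiv0$ and a $3$-form $\nu$. The connection $\nabla_X=\nabla^g_X+X\wedge\xi+\nu_X$ has $\nabla$-parallel torsion if and only if, up to a homothety \eqref{scale} and an isometry,
\[M=N\times\mR,\qquad g=e^{2t}g_N+\di t^2,\qquad\xi=\partial_t,\qquad\nu=e^{3t}\tau,\]
where $(N,g_N)=\prod_i(N_i,g_i)$, $\tau=\sum_i\tau_i$, and each $(N_i,g_i,\tau_i)$ is complete, simply connected and one of the following:
\begin{enumerate}
\item an oriented Riemannian $3$-manifold, with a constant multiple of its volume form;
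\item a simple Lie algebra with the flat metric given by an invariant scalar product, and a constant multiple of its canonical $3$-form;
\item an irreducible symmetric space of type II or IV, with a constant multiple of its canonical $3$-form;
\item an arbitrary Riemannian manifold, with $\tau_i=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
If the torsion is parallel, we apply Theorem~\ref{thred}, then Lemma~\ref{lemsplit}, and then Theorem~\ref{thsimple} to each factor with $\tau_i\ne0$. The space $N_c(\h)$ belongs to case (2) if $c=0$, and to case (3) otherwise.

Conversely, each $\tau_i$ in the list is parallel and of Lie type. Indeed, in case (1) the bracket is a multiple of the cross product, cases (2) and (3) are Example~\ref{exsym}, and case (4) is trivial. Hence $\tau$ is parallel and of Lie type, and Theorem~\ref{thred} applies.
\end{proof}

\section{Appendix. Curvature tensors on simple Lie algebras}

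An \emph{algebraic curvature tensor} on a Euclidean space $V$ is a linear map $R\colon\Lambda^2V\to\mathfrak{so}(V)$ which satisfies the first Bianchi identity and the pair symmetry $\la R(X,Y)Z,W\ra=\la R(Z,W)X,Y\ra$.

\begin{lemma}\label{lemcurv}
Let $\h$ be a compact simple Lie algebra of dimension greater than $3$, with an invariant scalar product. Let $R$ be an algebraic curvature tensor on $\h$ whose values are derivations. Then there is $c\in\mR$ such that $R(X,Y)Z=c\,[[X,Y],Z]$ for all $X,Y,Z\in\h$.
\end{lemma}

\begin{proof}
Derivations are inner, so $R=\mathrm{ad}\circ r$ for a linear map $r\colon\Lambda^2\h\to\h$. Let $b\colon\Lambda^2\h\to\h$ be the bracket, which is onto. Since $\la R(X,Y)Z,W\ra=\la r(X\wedge Y),[Z,W]\ra$, the pair symmetry says that $\la r(u),b(v)\ra=\la b(u),r(v)\ra$ for all $u,v\in\Lambda^2\h$. Hence $r$ vanishes on $\ker b$, and $r=S\circ b$ for a symmetric endomorphism $S$ of $\h$. The Bianchi identity becomes
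\begin{equation}\label{bianchi}
[S[X,Y],Z]+[S[Y,Z],X]+[S[Z,X],Y]=0.
\end{equation}
We have to show that $S$ is scalar.

\smallskip
\textbf{1. $S$ preserves every maximal abelian subalgebra $\ft$.} Fix a root $\beta$. For any root $\alpha\ne\pm\beta$, choose $Z\in\ft$ orthogonal to $\alpha$ but not to $\beta$. By \eqref{roots}, $Z$ commutes with $X_\alpha$ and $Y_\alpha$, so \eqref{bianchi} applied to $X_\alpha,Y_\alpha,Z$ reduces to $[S\alpha,Z]=0$. By invariance of the scalar product, $S\alpha$ is orthogonal to $[Z,P_\beta]=P_\beta$.

Next, the roots different from $\pm\beta$ span $\ft$. Indeed, such roots exist because $\dim\h>3$, and by irreducibility one of them, say $\alpha$, is not orthogonal to $\beta$. Its reflection along $\beta$ is another such root, and differs from $\alpha$ by a non-zero multiple of $\beta$. So their span contains $\beta$, and hence all of $\Delta$.

It follows that $S\ft\perp P_\beta$. As $\beta$ was arbitrary, $S\ft\subseteq\ft$.

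\smallskip
\textbf{2. $S$ is scalar.} Every $X\in\h$ lies in a maximal abelian subalgebra, so $[SX,X]=0$. Polarizing gives $[SX,Y]=[X,SY]$, so eigenvectors of $S$ with distinct eigenvalues commute. An eigenspace $E\neq0$ of $S$ therefore satisfies $[E,E^\perp]=0$, whence
\[\la[\h,E],E^\perp\ra=\la\h,[E,E^\perp]\ra=0.\]
Thus $E$ is an ideal, and $E=\h$.
\end{proof}

\end{document}
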